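# A short proof of the Ilinca–Kahn theorems on maximal antichains and independent sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilinca and Kahn determined the logarithmic asymptotics of the number of maximal antichains in the Boolean lattice, and of the number of maximal independent sets in the hypercube and in two consecutive layers of it. We derive these results, and their general bounds for regular and biregular graphs, from one elementary deletion lemma and edge counting. The proof uses no containers, entropy or sampling, and assumes no earlier bound on maximal independent sets. Iterating the lemma also reduces the relative error for antichains from $O(n^{-1/4}\sqrt{\log n})$ to $O(\log^2 n/n)$.

## 1. Introduction

Logarithms are to base 2. Let $\mathcal B_n$ be the family of subsets of $[n]$, ordered by inclusion, and let $\operatorname{ma}(\mathcal B_n)$ be its number of maximal antichains. The hypercube $Q_n$ is the graph on $\mathcal B_n$ in which two sets are adjacent if they differ in one element. For $0\le k<n$, let $\mathcal B_{n,k}$ be its subgraph induced by the sets of sizes $k$ and $k+1$. Write $\operatorname{mis}(G)$ for the number of maximal independent sets of a graph $G$.

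Answering questions of Duffus, Frankl and Rödl [2, 3], who observed the lower bounds in Theorem 1, Ilinca and Kahn [5] proved the following two theorems.

**Theorem 1.** *As $n\to\infty$:*

*(a)* $\log\operatorname{ma}(\mathcal B_n)=(1+o(1))\binom{n-1}{\lfloor n/2\rfloor}$;

*(b)* $\log\operatorname{mis}(Q_n)=(1+o(1))\,2^{n-2}$;

*(c)* $\log\operatorname{mis}(\mathcal B_{n,k})=(1+o(1))\binom{n-1}{k}$, *uniformly in $k$.*

**Theorem 2.** *Let $G$ be a graph on $N$ vertices.*

*(a) If $G$ is $d$-regular, then $\log\operatorname{mis}(G)\le(1+o(1))\frac{\log 3}{6}N$. If it is also triangle-free, then $\log\operatorname{mis}(G)\le(1+o(1))N/4$. Here $o(1)\to0$ as $d\to\infty$.*

*(b) If $G$ is bipartite and $(r,s)$-biregular, then $\log\operatorname{mis}(G)\le(1+o(1))\frac{rsN}{(r+s)^2}$, where $o(1)\to0$ as $\max\{r,s\}\to\infty$.*

### Previous proofs

The simplest proofs I know of are those in [5] that use Sapozhenko's container method. For Theorem 1(a) there are five steps:

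1. Run an algorithm on each maximal antichain to extract a small fingerprint.
2. Count the possible fingerprints.
3. Prune the set left by the algorithm to a container, and prove that the container is convex.
4. Bound its size by discarding the outer layers and composing shadow inequalities through the others.
5. Show by a separate induction that a convex family $X$ has at most $2^{|X|/2}$ maximal antichains.

For Theorem 2(a), the proof in [5] invokes the theorems of Moon–Moser [9] and Hujter–Tuza [4].

Later, Kahn and Park [7] found the asymptotics of $\operatorname{mis}(Q_n)$ itself. Balogh, Chen and Garcia [1] did the same for the middle two layers when $n$ is odd. These sharper results need much longer arguments, involving containers, stability and isoperimetry, and they do not cover antichains.

### What is new

We prove both theorems in full. Instead of covering all maximal independent sets by many containers, we delete vertices so that the *number* of maximal independent sets falls slowly. A single lemma (Lemma 4), used twice, replaces steps 1, 2, 3 and 5. A count of hypercube edges replaces step 4. The same lemma also yields the Moon–Moser and Hujter–Tuza bounds. The only outside estimate we need is $\binom{m}{\lfloor m/2\rfloor}=\Theta(2^m/\sqrt m)$.

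Sections 2–4 contain the complete proof and recover the error terms of [5]. Section 5, which is not needed for Theorems 1 and 2, gives the following improvement.

**Theorem 3.** *The $o(1)$ can be taken to be $O(\log^2 n/n)$ in Theorem 1(a), and $O(\log^2 d/d)$ in Theorem 2(a).*

The corresponding terms in [5] are $O(n^{-1/4}\sqrt{\log n})$ and $O(\sqrt{(\log d)/d})$.

Several ingredients are borrowed. From [5] come the aim of reaching a sparse set, the idea of branching at a minimal element to preserve convexity, and the degree counts of Section 4. The recurrence (2) is standard; see for example [11]. Its two branches also underlie the algorithms of Kleitman–Winston [8] and Kahn–Park [6], which count all possible runs where we follow just one. Inequality (5) is the known fact that majority has the largest total influence among monotone Boolean functions [10, Chapter 2].

## 2. The deletion lemma

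Fix a graph $G$ with vertex set $V$. Let $\Gamma(x)$ consist of $x$ and its neighbours. For $Z\subseteq V$ write
$$\operatorname{mis}(Z)=\operatorname{mis}(G[Z]),\qquad h(Z)=\log\operatorname{mis}(Z),$$
so that $h(\emptyset)=0$. We need two simple facts.

First, if $Z$ is the disjoint union of independent sets $U$ and $W$, then
$$h(Z)\le\min\{|U|,|W|\}\le |Z|/2. \tag{1}$$
Indeed, a maximal independent set of $G[Z]$ is determined by its intersection with either part.

Second, for $x\in Z$,
$$\operatorname{mis}(Z)\le\operatorname{mis}(Z\setminus\{x\})+\operatorname{mis}(Z\setminus\Gamma(x)). \tag{2}$$
Indeed, let $I$ be a maximal independent set of $G[Z]$. If $x\notin I$, then $I$ is maximal in $Z\setminus\{x\}$. If $x\in I$, then $I\setminus\{x\}$ is maximal in $Z\setminus\Gamma(x)$.

**Lemma 4.** *Let $t\ge4$ be real, and let $x\in Z$ satisfy $|\Gamma(x)\cap Z|\ge t$. Then for $S=\{x\}$ or for $S=\Gamma(x)\cap Z$,*
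$$h(Z)\le h(Z\setminus S)+\frac{\log t}{t}\,|S|.$$

*Proof.* If $\operatorname{mis}(Z\setminus\Gamma(x))\ge\operatorname{mis}(Z)/t$, take $S=\Gamma(x)\cap Z$. Then $h$ drops by at most $\log t$, and $|S|\ge t$.

Otherwise (2) gives $\operatorname{mis}(Z\setminus\{x\})\ge(1-1/t)\operatorname{mis}(Z)$, and we take $S=\{x\}$. Then $h$ drops by at most $-\log(1-1/t)\le 2/t\le(\log t)/t$. ∎

Thus, if $Z$ is obtained from $X$ by any number of these deletions, then
$$h(X)\le h(Z)+\frac{\log t}{t}\,|X\setminus Z|. \tag{3}$$
The cost per deleted vertex tends to $0$ as $t\to\infty$, and equals $1/2$ when $t=4$. These are our two uses of the lemma.

## 3. Maximal antichains

Let $G$ be the comparability graph of $\mathcal B_n$, whose independent sets are the antichains. Put $L=\binom{n-1}{\lfloor n/2\rfloor}$.

A family $Z\subseteq\mathcal B_n$ is *convex* if $x\subseteq y\subseteq z$ and $x,z\in Z$ imply $y\in Z$. Call it *$t$-thin* if every $x\in Z$ has fewer than $t$ supersets in $Z$, counting $x$ itself.

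**Thinning.** *For $t\ge4$, every convex $X$ contains a convex $t$-thin $Z$ satisfying (3).*

Apply Lemma 4 for as long as possible, but only at minimal members $x$ of the current family. For such $x$, the members of the family in $\Gamma(x)$ are exactly the supersets of $x$. Deleting a minimal member preserves convexity, and so does deleting all its supersets. When we stop, every minimal member has fewer than $t$ supersets in the family, and hence so does every member.

**The case $t=4$.** A convex $4$-thin family $Z$ has no chain $x\subsetneq y\subsetneq z$, since the interval from $x$ to $z$ has at least four members. So $Z$ is a union of two antichains, its minimal members and the rest. By (1), $h(Z)\le|Z|/2$. Thinning with $t=4$ therefore gives
$$h(X)\le|X|/2\qquad\text{for every convex }X. \tag{4}$$

**The size of a thin convex family.** Let $e(Z)$ and $\partial(Z)$ count the edges of the hypercube $Q_n$ with both ends and with exactly one end in $Z$, respectively. Thus $\partial(Z)=n|Z|-2e(Z)$.

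If $D$ is a down-set (a family closed under taking subsets), then $e(D)=\sum_{x\in D}|x|$. Hence
$$\partial(D)=\sum_{x\in D}(n-2|x|)\le\sum_{i\le n/2}(n-2i)\binom ni=nL. \tag{5}$$
The last sum telescopes, because $(n-2i)\binom ni=n\binom{n-1}{i}-n\binom{n-1}{i-1}$.

Let $Z$ be convex, and let $D$ be the down-set it generates. By convexity, $D\setminus Z$ is also a down-set. An edge leaving $Z$ either leaves $D$ or enters $D\setminus Z$, so (5) gives
$$n|Z|-2e(Z)\le 2nL. \tag{6}$$
If $Z$ is also $t$-thin, counting edges at their lower ends gives $e(Z)\le t|Z|$. For $t<n/2$ it follows that
$$|Z|\le\frac{2L}{1-2t/n}. \tag{7}$$

**The upper bound in Theorem 1(a).** Let $4\le t<n/2$, and thin $\mathcal B_n$ to a convex $t$-thin family $Z$. By (3), (4) and (7),
$$\log\operatorname{ma}(\mathcal B_n)\le\frac{|Z|}{2}+2^n\,\frac{\log t}{t}\le\frac{L}{1-2t/n}+2^n\,\frac{\log t}{t}.$$
Since $2^n=O(\sqrt n\,L)$, the choice $t=n^{3/4}\sqrt{\log n}$ makes this $\bigl(1+O(n^{-1/4}\sqrt{\log n})\bigr)L$. ∎

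## 4. Regular and biregular graphs

Now let $G$ be any graph with $N$ vertices and $m$ edges, and let $e(Z)$ count the edges of $G[Z]$. Applying Lemma 4 for as long as possible takes any $X\subseteq V$ to a subset $Z$ that satisfies (3) and has $|\Gamma(x)\cap Z|<t$ for all $x\in Z$. We again call this thinning. Note that every $Z\subseteq V$ satisfies
$$\sum_{x\in Z}\deg_G(x)\le m+e(Z), \tag{8}$$
since only the edges inside $Z$ are counted twice.

**Proof of Theorem 2(b).** Let the parts $A$ and $B$ have degrees $r$ and $s$, where $r\ge s\ge1$. Then $m=r|A|=s|B|$. Put
$$K=\frac{m}{r+s}=\frac{rsN}{(r+s)^2}.$$
By (1), $h(V)\le|A|=(1+s/r)K$. This suffices if $s\le\sqrt r$.

Otherwise, thin $V$ to $Z$ with $t=r\sqrt{(\log r)/s}$, which lies in $[4,r]$ for large $r$. Then $e(Z)\le t|A|=tm/r$, so (1) and (8) give
$$h(Z)\le\frac{r|Z\cap A|+s|Z\cap B|}{r+s}\le\Bigl(1+\frac tr\Bigr)K.$$
Since $N\le4Kr/s$, inequality (3) yields
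$$\frac{h(V)}{K}\le1+\frac tr+\frac{4r\log t}{st}\le1+5\sqrt{\frac{\log r}{s}}=1+o(1).\qquad∎$$

**Completion of Theorem 1.** For $Q_n$ we have $r=s=n$ and $K=2^{n-2}$. The graph $\mathcal B_{n,k}$ has degrees $n-k$ and $k+1$ and has $n\binom{n-1}{k}$ edges, so $r>n/2$ and $K=\frac{n}{n+1}\binom{n-1}{k}$. This proves the upper bounds in (b) and (c).

For the lower bounds we follow [2]. An induced matching with $p$ edges gives $2^p$ distinct maximal independent sets: choose one end of each edge and extend. Consider the edges $\{x,x\cup\{n\}\}$ with $x\subseteq[n-1]$.

- Those with $|x|=\lfloor n/2\rfloor$ form an induced matching of size $L$ in the comparability graph.
- Those with $|x|$ even form one of size $2^{n-2}$ in $Q_n$.
- Those with $|x|=k$ form one of size $\binom{n-1}{k}$ in $\mathcal B_{n,k}$. ∎

**Proof of Theorem 2(a).** Let $\gamma=1/2$ if $G$ is triangle-free, and $\gamma=(\log3)/3>1/2$ otherwise. We first recover the bounds of Hujter–Tuza and Moon–Moser:
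$$h(X)\le\gamma|X|\qquad\text{for every }X\subseteq V. \tag{9}$$
Thinning with $t=4$ reduces (9) to the case where $G[X]$ has maximum degree at most 2. As $h$ is additive over components, we need only check paths and cycles.

Paths and even cycles are covered by (1), and a triangle has $h=\log 3$. In a cycle of length $\ell\ge5$, take consecutive vertices $u,v,w$. A maximal independent set contains $u$, or contains $v$, or contains $w$ but not $u$. The rest of it is then a maximal independent set of a fixed path on $\ell-3$, $\ell-3$ or $\ell-4$ vertices, respectively. By (1), the total count is at most $(2\cdot2^{-3/2}+2^{-2})2^{\ell/2}<2^{\ell/2}$. This proves (9).

Now thin $V$ to $Z$ with any $t\ge4$. Since $m=dN/2$ and $e(Z)\le tN/2$, inequality (8) gives
$$|Z|\le(1+t/d)\,N/2. \tag{10}$$
By (3) and (9),
$$h(V)\le\Bigl(1+\frac td\Bigr)\frac{\gamma N}{2}+N\,\frac{\log t}{t}.$$
With $t=\sqrt{d\log d}$, this is $\bigl(1+O(\sqrt{(\log d)/d})\bigr)\gamma N/2$. ∎

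## 5. The sharper error terms

To prove Theorem 3, we lower the threshold $t$ gradually. In either setting, choose $J\ge4$ with $2^J>|V|$, and put $Z_j=V$ for $j\ge J$. For $j=J-1,\dots,3$, obtain $Z_j$ by thinning $Z_{j+1}$ with $t=2^j$.

Put $c_j=j2^{-j}$ and $w_j=c_{j-1}-c_j=(j-2)2^{-j}$, so that $\sum_{j\ge3}w_j=c_2=1/2$. By (3) and summation by parts,
$$h(V)\le h(Z_3)+\sum_{j\ge3}c_j\bigl(|Z_{j+1}|-|Z_j|\bigr)=\Bigl(h(Z_3)-\frac{|Z_3|}{2}\Bigr)+\sum_{j\ge3}w_j|Z_j|. \tag{11}$$

**Antichains.** Each $Z_j$ is convex and $2^j$-thin. By (4), the first term on the right of (11) is at most $0$. If $2^j\le n/4$, then (7) gives $|Z_j|\le2L(1+2^{j+2}/n)$.

For every $j$, the family $Z_j$ has no chain of $j+1$ sets, as such a chain spans an interval with at least $2^j$ members. Repeatedly removing the minimal members therefore splits $Z_j$ into at most $j$ antichains. An antichain is convex and spans no hypercube edge, so it has at most $2L$ members by (6). Hence $|Z_j|\le2jL$. Now (11) gives
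$$h(V)\le L+2L\Biggl(\sum_{8\le2^j\le n/4}\frac{4j}{n}+\sum_{2^j>n/4}\frac{j^2}{2^j}\Biggr)=\Bigl(1+O\Bigl(\frac{\log^2n}{n}\Bigr)\Bigr)L.$$

**Regular graphs.** By (10) and the trivial bound $|Z_j|\le N$, we have $|Z_j|\le(1+\min\{1,2^j/d\})N/2$. By (9) and (11),
$$\frac{h(V)}{N/2}\le\Bigl(\gamma-\frac12\Bigr)\Bigl(1+\frac8d\Bigr)+\frac12+\sum_{j\ge3}w_j\min\Bigl\{1,\frac{2^j}{d}\Bigr\}=\gamma+O\Bigl(\frac{\log^2d}{d}\Bigr).\qquad∎$$
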